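\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{\mathcal{C}}
\def\tCC{\widetilde{\mathcal{C}}}
\def\CN{\mathcal{N}}
\def\bR{\overline{R}}
\def\ga{\mathfrak{a}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\def\gz{\mathfrak{z}}
\def\Z{\mathbb{Z}}
\def\der{\partial}
\def\ann{{\rm ann}}
\def\lann{{\rm l.ann}}
\def\rann{{\rm r.ann}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\GL{{\rm GL}}
\def\Min{{\rm Min}}
\def\maxDen{{\rm max.Den}}

\title{Goldie-type criteria for a ring to have a Noetherian\\ quotient ring, and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bavula's criterion for a ring to have a left Noetherian left quotient ring is reduced to five independent conditions, which involve only the first layer of the prime radical. Orders in Noetherian rings are then characterized with no Ore hypothesis, by a chain condition and a regularity condition. The one-sided form of this characterization is proved for PI rings and for rings satisfying either of the two right Goldie conditions. It is false in general, even for left Noetherian rings. For such rings the existence of a left quotient ring passes neither from $R$ to $M_2(R)$ nor from $M_2(R)$ to $R$. Finally, a left Goldie ring of uniform dimension $d$ has at most $d$ maximal left denominator sets.

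\medskip

{\em Key Words: Goldie's Theorem, left quotient ring, Ore set, saturated left ideal, idealizer, Morita equivalence, maximal left denominator set.}

{\em Mathematics subject classification 2020: 16U20, 16P40, 16P50, 16P60, 16S85.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Proof of Theorem \ref{T1} (reduction to the first layer).
\item Proofs of the Goldie-type criteria.
\item Two left Noetherian rings and their matrix rings.
\item Finiteness of $\maxDen_l(R)$ for a Goldie ring $R$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Modules are left modules unless the contrary is said, and semisimple rings are Artinian. We use the notation below throughout.
\begin{itemize}
\item $R$ is a ring with 1, $R^*$ is its group of units, $\CC$ is its set of regular elements, and $Q=Q(R)=\CC^{-1}R$ is its left quotient ring. An assertion that $Q(R)$ is left Noetherian includes its existence.
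\item $\gn$ is the prime radical of $R$, $\bR=R/\gn$, $\CN_i=\gn^i/\gn^{i+1}$, and $\tCC$ is the image of $\CC$ in $\bR$.
\item $\CC(\gp)$ is the set of elements of $R$ that are regular modulo an ideal $\gp$.
\item A module is {\em torsion} if each of its elements is killed by an element of $\CC$. It is {\em torsion-free} if all elements of $\CC$ act injectively on it. A submodule $N'\subseteq N$ is {\em saturated} if $N/N'$ is torsion-free. A {\em saturated prime} is a prime ideal that is saturated as a left ideal. These definitions do not require $\CC$ to be an Ore set.
\item $E(N)$ is the injective hull of a module $N$.
\item $\Min(R)$ and $\maxDen_l(R)$ are the sets of minimal primes and of maximal left denominator sets of $R$.
\end{itemize}

{\bf An irredundant criterion.} Goldie \cite{Gol} and Small \cite{Sm66} studied the left orders in semisimple and in left Artinian rings. For left Noetherian rings, Bavula \cite[Theorem 1.2]{B1} proved that $Q(R)$ is left Noetherian iff all of the following hold: $\tCC$ consists of regular elements of $\bR$; it is a left Ore set of $\bR$; the ring $\tCC^{-1}\bR$ is left Noetherian; $\gn$ is nilpotent; and, for {\em every} $i\geq 1$, the module $\tCC^{-1}\CN_i$ is finitely generated and the modules $\CN_i/\CN_ic$, $c\in\CC$, are torsion. His second criterion \cite[Theorem 1.3]{B1} uses the whole graded ring ${\rm gr}\,R=\bigoplus_{i\geq0}\CN_i$. Criteria for the largest left quotient ring are given in \cite{B2}.

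Our first theorem removes from both criteria the regularity of $\tCC$ and all conditions on the layers $i\geq2$. None of the remaining conditions can be removed.

\begin{theorem}\label{T1}
For an arbitrary ring $R$, conditions 1--3 are equivalent.
\begin{enumerate}
\item $Q(R)$ is left Noetherian.
\item
\begin{enumerate}
\item $\gn$ is nilpotent.
\item $\tCC$ is a left Ore set of $\bR$.
\item The $R$-module $\bR$ satisfies ACC on saturated submodules.
\item $\CN_1$ has a finitely generated submodule with torsion factor module.
\item $\CN_1/\CN_1c$ is torsion for all $c\in\CC$.
\end{enumerate}
\item $\gn$ is nilpotent, $\tCC$ is a left denominator set of the trivial extension $\bR\oplus\CN_1$, and the ring $\tCC^{-1}(\bR\oplus\CN_1)$ is left Noetherian.
\end{enumerate}
None of the conditions (a)--(e) follows from the other four.
\end{theorem}

{\bf Criteria without an Ore hypothesis.} Theorem \ref{T1}, like the criteria of \cite{B1}, assumes part of the Ore condition. In the theorems of Goldie and Small that condition is a conclusion, drawn from chain conditions and a regularity condition. The natural conditions of this kind for the present problem are the following.
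\begin{itemize}
\item[(G1)] $R$ satisfies ACC on saturated left ideals.
\item[(G2)] For every saturated prime $\gp$, the regular elements of $R$ act injectively on $E(R/\gp)$.
\end{itemize}
Both are necessary for $Q(R)$ to be left Noetherian. They solve the two-sided problem with no further hypothesis.

\begin{theorem}\label{T2}
A ring $R$ has a two-sided quotient ring that is left and right Noetherian iff it satisfies (G1), (G2) and their right-hand analogues.
\end{theorem}

On one side we have the next two results.

\begin{theorem}\label{T3}
For an arbitrary ring $R$, the ring $Q(R)$ is left Noetherian and semilocal iff $R$ satisfies (G1), (G2) and
\begin{itemize}
\item[{\rm (G3)}] there are finitely many saturated primes $\gp_1,\ldots,\gp_n$ such that $\rann(s)=0$ for all $s\in\bigcap_i\CC(\gp_i)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Suppose that $R$ has at least one of these properties:
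\begin{enumerate}
\item $R$ has finite right uniform dimension;
\item $R$ satisfies ACC on right annihilators;
\item in each prime factor ring of $R$, every essential left ideal contains a nonzero ideal (for example, $R$ is a PI ring).
\end{enumerate}
Then $Q(R)$ is left Noetherian iff (G1) and (G2) hold, and in that case $Q(R)$ is semilocal.
\end{theorem}

The closest earlier results concern rings $R$ that are themselves Noetherian. For a one-sided Noetherian ring, Jategaonkar \cite{J74} and Lambek and Michler \cite{LM} tested localizability at a semiprime or prime ideal on an injective hull. For a Noetherian ring, Small and Stafford \cite{SS} wrote $\CC$ as a finite intersection of sets $\CC(\gp)$, and Stafford \cite{St82} proved that a Noetherian ring equal to its quotient ring is semilocal. Section \ref{S3} follows the strategy of these papers. The difference is that $R$ is not assumed to be Noetherian, or even Goldie: finite uniform dimension and the nilpotency of $\gn$ are consequences. For orders in general semilocal rings, see Faith \cite{Fa}.

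{\bf The limits of one-sided criteria.} One would like to delete the hypothesis of Theorem \ref{T4}. This is impossible, even if (G1) is strengthened to ACC on all left ideals and (G2) is imposed on all torsion-free modules.

\begin{theorem}\label{T5}
\begin{enumerate}
\item There is a left Noetherian ring $R$ such that
\begin{enumerate}
\item $R$ has no left quotient ring,
\item $E(N)$ is torsion-free for every torsion-free module $N$, and
\item $M_n(R)$ has a left Noetherian left quotient ring for every $n\geq2$.
\end{enumerate}
\item There is a left Noetherian ring $R$ such that $R=Q(R)$, but $M_2(R)$ has no left quotient ring.
\end{enumerate}
\end{theorem}

Thus no list of Morita invariant conditions characterizes the left orders in left Noetherian rings, even among left Noetherian rings. For rings without chain conditions, the existence of a quotient ring is known not to be Morita invariant, see Menal \cite{Me} and Ced\'o and Herbera \cite{CH}. We know of no earlier left Noetherian examples.

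{\bf Maximal left denominator sets.} Bavula proved that $\maxDen_l(R)$ is finite when $Q(R)$ is left Noetherian \cite[Theorem 1.4]{B1}, and later when the largest left quotient ring of $R$ is left Noetherian \cite{B2}. All such rings are left Goldie, and this alone suffices.

\begin{theorem}\label{T6}
If $R$ is a left (resp.\ right) Goldie ring of left (resp.\ right) uniform dimension $d$, then
$$|\maxDen_l(R)|\leq|\Min(R)|\leq d.$$
\end{theorem}

Both bounds are attained by a product of $d$ fields. Example (c) in Section \ref{S2} is a Goldie ring to which the results of \cite{B1,B2} do not apply.

Section \ref{S2} contains the proof of Theorem \ref{T1}, and Section \ref{S3} the proofs of Theorems \ref{T2}--\ref{T4}. The rings of Theorem \ref{T5} are constructed in Section \ref{S4}. Theorem \ref{T6} is proved in Section \ref{S5}.

\section{Proof of Theorem \ref{T1} (reduction to the first layer)}\label{S2}

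In this section the higher layers $\CN_i$ are controlled through the functor $\CN_1\otimes_R-$. Reductions of this type are familiar from localization in Noetherian rings \cite{J86}. Goldie's Theorem and the basic facts on Ore sets and skew polynomial rings are used freely, see \cite{MR}.

As $\CC$ is multiplicatively closed, torsion modules are closed under submodules, factor modules and extensions, and hence under direct sums. The set $\CC$ is a left Ore set iff all the modules $R/Rc$, $c\in\CC$, are torsion. In that case the torsion elements of any module $N$ form a submodule, and the saturated submodules of $N$ correspond bijectively to the $Q$-submodules of $\CC^{-1}N$. In particular,
\begin{equation}\label{nec}
\text{if $\CC$ is a left Ore set, then (G2) holds, and (G1) holds iff $Q$ is left Noetherian.}
\end{equation}

{\bf Proof of Theorem \ref{T1}.} $(1\Rightarrow3)$ By \cite[Theorem 1.3]{B1}, $\gn$ is nilpotent, $\tCC$ is a left denominator set of ${\rm gr}\,R$, and $\tCC^{-1}{\rm gr}\,R$ is left Noetherian. Since $\tCC$ lies in degree 0, the last two properties pass to the factor ring ${\rm gr}\,R/\bigoplus_{i\geq2}\CN_i=\bR\oplus\CN_1$.

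$(3\Rightarrow2)$ The Ore condition in degrees 0 and 1 gives (b) and (e). The ring $\tCC^{-1}\bR\oplus\tCC^{-1}\CN_1$ is left Noetherian, which gives (c) and (d).

$(2\Rightarrow1)$ For a module $X$, put $X_i=\gn^iX/\gn^{i+1}X$. Multiplication induces epimorphisms
\begin{equation}\label{epi}
\CN_1\otimes_RX_i\longrightarrow X_{i+1},\qquad i\geq0.
\end{equation}

(i) {\em If $Y$ is torsion, so is $\CN_1\otimes_RY$}: The module $Y$ is an image of a direct sum of modules $R/Rc$ with $c\in\CC$. So $\CN_1\otimes_RY$ is an image of a direct sum of modules $\CN_1/\CN_1c$, and (e) applies.

(ii) {\em $\CC$ is a left Ore set}: Let $X=R/Rc$ with $c\in\CC$. By (b), $X_0$ is torsion. By (i) and (\ref{epi}), every $X_i$ is torsion. By (a), $X$ is torsion.

(iii) {\em Each $\CN_i$ has a finitely generated submodule with torsion factor module}: Suppose that a map $R^r\to\CN_i$ has torsion cokernel. By (i) and (\ref{epi}) for $X=R$, so does the induced map $\CN_1^r\to\CN_{i+1}$. Now use (d) and induction on $i$.

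(iv) {\em $Q$ is left Noetherian}: By (c), the $Q$-module $\CC^{-1}\bR$ is Noetherian. By (iii), each $\CC^{-1}\CN_i$ is an image of a finite direct sum of copies of it. By (a), these modules are the factors of a finite filtration of ${}_QQ$.

It remains to prove independence. Each ring below violates the condition that labels it and satisfies the other four.
\begin{itemize}
\item[(a)] $R=\mathcal O/x\mathcal O$, where $\mathcal O$ is a non-discrete valuation domain of rank one and $x$ is a nonzero non-unit. Here $\bR$ is a field and $\gn=\gn^2\neq0$.
\item[(b)] $R$ is the free algebra on two generators over a field. Here $\gn=0$, and the only saturated left ideals are $0$ and $R$.
\item[(c)] $R$ is the trivial extension $\Lambda\oplus\Lambda/\gm$, where $(\Lambda,\gm)$ is a non-Noetherian commutative local domain. Here $\CC=R^*$ and $\bR=\Lambda$.
\item[(d)] $R$ is the trivial extension of a field by an infinite dimensional vector space.
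\item[(e)] $R=\left(\begin{smallmatrix}\Lambda&\Z_{(p)}\\0&\Z\end{smallmatrix}\right)$, where $\Lambda$ is the trivial extension $\Z_{(p)}\oplus\Z/p\Z$. This ring is left Noetherian and $\bR$ is commutative. An element is regular iff its diagonal lies in $\Lambda^*\times(\Z\setminus\{0\})$. For $c={\rm diag}(1,p)$, the module $\CN_1/\CN_1c\simeq\Z/p\Z$ is torsion-free. $\Box$
\end{itemize}

\section{Proofs of the Goldie-type criteria}\label{S3}

We now deduce the Ore condition from (G1) and (G2) in the situations of Theorems \ref{T2}--\ref{T4}.

{\bf Null modules.} Call a module $N$ {\em null} if $\Hom_R(N,E)=0$ for every torsion-free injective module $E$. Submodules, factor modules and sums of null modules are null, and $R/Rc$ is null for all $c\in\CC$. Moreover,
\begin{equation}\label{null}
\text{$E(N)$ is torsion-free iff $N$ has no nonzero null submodule.}
\end{equation}
Indeed, if $ce=0$ with $c\in\CC$ and $0\neq e\in E(N)$, then $Re\cap N$ is nonzero and null. The other implication follows from the definition.

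\begin{lemma}\label{L1}
Let $R$ satisfy (G1) and (G2).
\begin{enumerate}
\item If $N$ is cyclic and $E(N)$ is torsion-free, then $N$ has finite uniform dimension.
\item Let $\gp$ be a saturated prime. Then $R/\gp$ is left Goldie, every left ideal $I$ with $R/I$ null meets $\CC(\gp)$, and $\CC\subseteq\CC(\gp)$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Suppose that $N_1\oplus N_2\oplus\cdots\subseteq N$ with all $N_j\neq0$. Choose injective hulls $E_j$ of $N_j$ inside $E(N)$. Their sum is direct, and each $E_1\oplus\cdots\oplus E_j$ is a direct summand of $E(N)$. So the submodules $N\cap(E_1\oplus\cdots\oplus E_j)$ of $N$ are saturated and strictly increasing. This contradicts (G1).

2. Left annihilators in $R/\gp$ are saturated. So $R/\gp$ is left Goldie, by (G1), (G2) and statement 1. Let $R/I$ be null. A left ideal of $R/\gp$ that meets $(I+\gp)/\gp$ trivially embeds in the null module $R/(I+\gp)$, and so is zero by (\ref{null}). Thus $(I+\gp)/\gp$ is essential and contains a regular element. Taking $I=Rc$, we see that each $c\in\CC$ is left invertible, hence invertible, in the simple Artinian ring $Q(R/\gp)$. $\Box$

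\medskip

For Noetherian rings the next lemma is known, see \cite{SS,St82}. We include a proof in the generality needed here.

\begin{lemma}\label{L2}
Let $\gp_1,\ldots,\gp_n$ be prime ideals such that all $R/\gp_i$ are left Goldie. A left ideal $I$ that meets every $\CC(\gp_i)$ meets $\bigcap_i\CC(\gp_i)$.
\end{lemma}

{\it Proof}. We may assume that $n>1$, that the primes are distinct, and that $\gp_n$ is minimal among them. By induction there is $x\in I\cap\bigcap_{i<n}\CC(\gp_i)$. Put $J=\gp_1\cdots\gp_{n-1}$, so that $J\not\subseteq\gp_n$. It suffices to find an element of $\CC(\gp_n)$ in $x+JI$.

The image $L$ of $JI$ in $R'=R/\gp_n$ contains a regular element, so it is an essential left ideal. Being a subring of an Artinian ring, $R'$ has DCC on left annihilators. Choose $y$ in the image of $x+JI$ with $\lann_{R'}(y)$ minimal, and suppose that $y$ is not regular. Then $\lann(y)\neq0$ and $R'y$ is not essential. Take a nonzero left ideal $U\subseteq L$ with $U\cap R'y=0$. As $R'$ is prime, $\lann(y)w\neq0$ for some $w\in U$. Then
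$$\lann(y+w)=\lann(y)\cap\lann(w)\subsetneq\lann(y),$$
which contradicts the choice of $y$. $\Box$

\medskip

{\bf Homomorphisms to semisimple rings.} Finite sets of primes are supplied by the next two lemmas. The use of such homomorphisms goes back to Camps and Dicks \cite{CD}.

\begin{lemma}\label{L3}
If $R$ has finite left uniform dimension $d$, then there is a homomorphism $\varphi$ from $R$ to a semisimple ring $\Sigma$ of length $d$ such that $\ker\varphi$ is the left singular ideal of $R$, and $\varphi(r)\in\Sigma^*$ iff $\lann(r)=0$. The same holds with left and right interchanged.
\end{lemma}

{\it Proof}. Let $H=\End_R(E(R))$, acting on the right. The radical of $H$ consists of the maps with essential kernel, and $\Sigma=H/{\rm rad}\,H$ is semisimple of length $d$ \cite[\S13A]{Lam}. Let $\varphi(r)$ be the class of any extension to $E(R)$ of the map $x\mapsto xr$. Two extensions agree on the essential submodule $R$, so $\varphi$ is a well-defined homomorphism with the stated kernel. An extension is injective iff $\lann(r)=0$. An injective endomorphism of $E(R)$ is bijective, since $d<\infty$. $\Box$

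\begin{lemma}\label{L4}
Let $\varphi:R\to\Sigma$ be a homomorphism to a semisimple ring of length $d$. Let $V_1,\ldots,V_m$ ($m\leq d$) be the factors, from the bottom up, of a composition series of the $(R,\Sigma)$-bimodule $\Sigma$, and let $\gp_i=\ann_R(V_i)$.
\begin{enumerate}
\item The $\gp_i$ are prime, $\gp_1\cdots\gp_m\subseteq\ker\varphi$, and $R/\gp_i$ embeds in a finite direct sum of copies of $V_i$.
\item If a multiplicative set $S\subseteq R$ is disjoint from $\gp_i$ and its image in $R/\gp_i$ is a left Ore set, then $S$ acts injectively on $V_i$.
\item If (G1) and (G2) hold and $\varphi(\CC)\subseteq\Sigma^*$, then the $\gp_i$ are saturated and $\varphi(\bigcap_i\CC(\gp_i))\subseteq\Sigma^*$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The left annihilator of a simple bimodule is prime, and $\gp_1\cdots\gp_m\Sigma=0$. If $v_1,\ldots,v_l$ generate $V_i$ over $\Sigma$, then the map $r\mapsto(rv_1,\ldots,rv_l)$ has kernel $\gp_i$.

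2. The elements of $V_i$ killed by elements of $S$ form a sub-bimodule. If it were $V_i$, a single element of $S$ would kill $v_1,\ldots,v_l$ and so lie in $\gp_i$. Hence it is zero.

3. Each $c\in\CC$ acts injectively on the terms of the series. These have finite length over $\Sigma$, so $c$ acts bijectively on them and on the $V_i$. By statement 1, the $\gp_i$ are saturated. By Lemma \ref{L1}.(2) and Goldie's Theorem, statement 2 applies to $S=\CC(\gp_i)$. So each $r\in\bigcap_i\CC(\gp_i)$ acts injectively on $\Sigma$, that is, $\varphi(r)\in\Sigma^*$. $\Box$

\medskip

{\bf Proof of Theorem \ref{T3}.} $(\Rightarrow)$ Conditions (G1) and (G2) hold by (\ref{nec}). Apply Lemma \ref{L4}.(3) to $R\to Q/{\rm rad}\,Q$. It gives saturated primes with $\bigcap_i\CC(\gp_i)\subseteq Q^*$, and (G3) follows.

$(\Leftarrow)$ (i) {\em $R$ has finite left uniform dimension}: Let $x\in R$ be such that $Rx$ is null. By Lemmas \ref{L1}.(2) and \ref{L2}, $sx=0$ for some $s\in\bigcap_i\CC(\gp_i)$. So $x=0$, by (G3). Now apply (\ref{null}) and Lemma \ref{L1}.(1) to $N=R$.

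(ii) {\em $\CC=\bigcap_{\gp\in X}\CC(\gp)$ for a finite set $X$ of saturated primes}: By (i) and Lemmas \ref{L3} and \ref{L4}.(3), there is a finite set $X'$ of saturated primes such that $\lann(s)=0$ for all $s\in\bigcap_{\gp\in X'}\CC(\gp)$. Put $X=X'\cup\{\gp_1,\ldots,\gp_n\}$. Then $\bigcap_{\gp\in X}\CC(\gp)\subseteq\CC$, and Lemma \ref{L1}.(2) gives the opposite inclusion.

(iii) {\em $Q$ exists and is left Noetherian}: Given $c\in\CC$ and $r\in R$, let $I=\{x\in R\mid xr\in Rc\}$. The module $R/I$ embeds in $R/Rc$, so it is null. By Lemmas \ref{L1}.(2) and \ref{L2} and by (ii), $I$ meets $\CC$. This is the left Ore condition, and (\ref{nec}) applies.

(iv) {\em $Q$ is semilocal}: By (ii), the map $R\to\prod_{\gp\in X}Q(R/\gp)$ extends to $Q$. If $c^{-1}r$ is sent to a unit, then $r\in\CC$ by (ii), and so $c^{-1}r\in Q^*$. By \cite{CD}, a ring is semilocal if it has a homomorphism to a semisimple ring that sends non-units to non-units. $\Box$

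\medskip

{\bf Proof of Theorem \ref{T4}.} By (\ref{nec}) and Theorem \ref{T3}, it suffices to deduce (G3) from (G1) and (G2). In case 1 this follows from Lemma \ref{L4}.(3) and the right-hand version of Lemma \ref{L3}.

Consider cases 2 and 3. Let $I\neq R$ be a saturated left ideal of the form $I=\rann(\ga)$, where $\ga$ is an ideal. Then $I$ is also an ideal. Let $J\supsetneq I$ be an ideal. The annihilators of the nonzero submodules of $J/I$ are saturated, so one of them, say $\gp$, is maximal. Then $\gp$ is a saturated prime, and it is the annihilator of every nonzero submodule of
$$N=\{x\in J/I\mid\gp x=0\}\neq0.$$

(i) {\em $\CC(\gp)$ acts injectively on $N$}: As $R/\gp$ is left Goldie, the elements of $N$ killed by elements of $\CC(\gp)$ form a submodule $Z$. Suppose that $0\neq x\in Z$.

In case 3, the essential left ideal $\ann(x)/\gp$ of $R/\gp$ contains a nonzero ideal. This ideal kills $Rx$, a contradiction.

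In case 2, consider the right annihilators
$$\rann(\ga(\gp+Rs))=\{y\in R\mid(\gp+Rs)y\subseteq I\},\qquad s\in\CC(\gp).$$
They form a directed family, by the left Ore condition in $R/\gp$. So the family has a largest member. The corresponding $s$ kills $Z$, whence $s\in\gp$, a contradiction.

(ii) {\em $R/I$ has no nonzero null submodule}: By (i), $N$ embeds in a $Q(R/\gp)$-module. Hence $N$ has a nonzero homomorphism to $Q(R/\gp)\subseteq E(R/\gp)$. By (G2), $N$ is not null. So $J/I$ is not null, for any ideal $J\supsetneq I$. But the sum of all null submodules of $R/I$ is null, and it is an ideal of $R/I$ since it is stable under right multiplications.

(iii) {\em Take $J=R$. Then $I'=\rann(\ga\gp)$ is saturated and $I'/I=N$}: The equality is clear. Let $cx\in I'$ with $c\in\CC$. Then $(\gp x+I)/I$ is an image of $\gp/\gp c$. Since $c\in\CC(\gp)$, we have $\gp c=\gp\cap Rc$, so $\gp/\gp c$ embeds in the null module $R/Rc$. By (ii), $\gp x\subseteq I$, that is, $x\in I'$.

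Start from $0=\rann(R)$ and repeat the passage from $I$ to $I'$. By (G1), we obtain a finite chain $0=I_0\subset\cdots\subset I_n=R$ and saturated primes $\gp_i$ such that $\CC(\gp_i)$ acts injectively on $I_i/I_{i-1}$. This gives (G3). $\Box$

\medskip

{\bf Proof of Theorem \ref{T2}.} Necessity follows from (\ref{nec}) and its right-hand version. Conversely, right annihilators are saturated right ideals, so the right-hand version of (G1) gives ACC on right annihilators. By Theorem \ref{T4}, $\CC^{-1}R$ exists and is left Noetherian. By symmetry, $R\CC^{-1}$ exists and is right Noetherian. The two rings coincide. $\Box$

\section{Two left Noetherian rings and their matrix rings}\label{S4}

This section is devoted to Theorem \ref{T5}. Three classical devices are used: Small's triangular rings built on a torsion module \cite{Sm69}, Cozzens' operator rings over fields in which linear equations are solvable \cite{Co}, and idealizers \cite{Ro,St85}. The first lemma is a standard idealizer argument.

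\begin{lemma}\label{L5}
Let $B$ be a left Noetherian algebra over a field $k$, and let $L$ be a left ideal. Suppose that $\{w\in N\mid Lw=0\}$ is finite dimensional for every finitely generated $B$-module $N$. Then every such $N$ is Noetherian over the subalgebra $k+L$. In particular, $k+L$ is left Noetherian.
\end{lemma}

{\it Proof}. Let $N'$ be a $(k+L)$-submodule of $N$. Each $Lw$, $w\in N'$, is a $B$-submodule of $N$. So $LN'=Lw_1+\cdots+Lw_r$ for some $w_i\in N'$. The subspace $N'/LN'$ of $N/LN'$ is killed by $L$, so it is finite dimensional. Hence $N'$ is finitely generated over $k+L$. $\Box$

\medskip

For a $k$-algebra $\Lambda$ and a $\Lambda$-module $V$, put
$$T(\Lambda,V)=\begin{pmatrix}\Lambda&V\\0&k\end{pmatrix},\qquad\text{so that}\qquad M_n(T(\Lambda,V))=\begin{pmatrix}M_n(\Lambda)&M_n(V)\\0&M_n(k)\end{pmatrix}.$$
These rings are left Noetherian if $\Lambda$ is left Noetherian and $V$ is finitely generated. We write their elements as triples, with product $(x,w,\lambda)(x',w',\lambda')=(xx',xw'+w\lambda',\lambda\lambda')$. This formula shows that
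\begin{equation}\label{reg}
(x,w,\lambda)\text{ is regular iff $x$ is regular, $x$ is injective on $V^n$, and $\lambda\in\GL_n(k)$.}
\end{equation}

{\bf Proof of Theorem \ref{T5}.(1).} Let $k=\mathbb Q$. We construct a ring whose regular elements are, up to units, the powers of one element. Steps (i)--(iv) give a module that detects all non-invertible matrices, and step (v) defines the ring.

(i) {\em A group and a monoid.} Let $G$ be the subgroup, and $G^+$ the submonoid, of $\GL_2(k)$ generated by
$$a=\begin{pmatrix}0&1\\2&0\end{pmatrix},\qquad b=\begin{pmatrix}0&2\\1&0\end{pmatrix}.$$
Put
$$z=a^2=b^2={\rm diag}(2,2),\qquad c=ab={\rm diag}(1,4),\qquad h=b^{-1}a={\rm diag}(2,\tfrac12).$$
Then $z$ is central, $ba=z^2c^{-1}={\rm diag}(4,1)$, $aha^{-1}=h^{-1}$, and
$$G=\langle h\rangle\rtimes\langle a\rangle=\bigcup_{j\geq0}z^{-j}G^+.$$
The diagonal elements of $G^+$ form the commutative monoid $G_0^+$ generated by $z$, $ab$ and $ba$. We have $G^+=G_0^+\cup G_0^+a\cup G_0^+b$. It follows that the only elements of $G^+$ fixing the first basis vector $e_1\in k^2$ are the $c^j$, $j\geq0$. Linear combinations of elements of $G$ below are formed in group rings, not in $M_2(k)$.

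(ii) {\em There is a field $K\supset k$ with a derivation $\der$ and an action of $G$ commuting with $\der$, such that $\ker\der=k$ and the following holds. If $x\in M_n(K[\der]*G)$ is injective on $K^n$, then for some $y\in M_n(K[\der]*G)$ the matrix $yx$ is diagonal with diagonal entries in $K[\der]\setminus\{0\}$.}

Here $K[\der]$ is the ring of differential operators, a principal left and right ideal domain. The group $G$ acts on it fixing $\der$, and the skew group ring $K[\der]*G$ acts on $K$.

Let $K_0=k(\xi)$, with $\der=d/d\xi$ and trivial $G$-action. Given $K_i$, put $A_i=K_i[\der]*G$. Let $P_i$ be the direct sum of representatives of the isomorphism classes of finitely generated $A_i$-modules that are torsion-free over $K_i[\der]$. Let $K_{i+1}$ be the field of fractions of the symmetric algebra of the $K_i$-space $P_i$. The actions of $\der$ and $G$ on $K_i$ and $P_i$ extend to a derivation of $K_{i+1}$ and an action by automorphisms commuting with it. Put $K=\bigcup_iK_i$.

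The $K_i[\der]$-module $P_i$ is a directed union of free modules of finite rank. So each $f\in K_{i+1}$ is a rational function over $K_i$ in algebraically independent elements $\der^j\eta_l$ ($j\geq0$, $1\leq l\leq r$). If $f\notin K_i$, choose a variable $\der^j\eta_l$ on which $f$ depends, with $j$ maximal. Then $\der f$ depends on $\der^{j+1}\eta_l$, so $\der f\neq0$. Therefore the kernel of $\der$ on $K$ is $k$.

Now let $x\in M_n(A_i)$ be injective on $K^n$, and put $N=A_i^{1\times n}/A_i^{1\times n}x$. Then
$$\Hom_{A_i}(N,K)=\{w\in K^n\mid xw=0\}=0.$$
The $K_i[\der]$-torsion elements of $N$ form an $A_i$-submodule, and the factor module embeds in $P_i\subseteq K$. So $N$ is torsion over $K_i[\der]$. Applying this to the images of the standard basis rows gives $y$.

(iii) {\em The rings $D$, $B$ and $A$.} For $0\neq s\in K[\der]$, the module $K[\der]/K[\der]s$ has finite length. Let $S$ be the set of those $s$ for which the simple module $K=K[\der]/K[\der]\der$ is not one of its composition factors. The set $S$ is multiplicative and $G$-stable. If a module of finite length has no composition factor $K$, then the annihilator of each of its elements is generated by an element of $S$. So $S$ is a left Ore set, and localization at $S$ kills every simple module other than $K$. The elements of $S$ act injectively on $K$.

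Put $D=S^{-1}K[\der]$ and $W=S^{-1}K=D/D\der$. Then $D$ is a left Noetherian domain, and $W\supseteq K$ is a simple $D$-module. Each $D/Dd$ with $d\neq0$ has finite length, with all composition factors isomorphic to $W$. If $w\in W$ and $\der w=0$, then $K[\der]w$ is zero or isomorphic to $K$. Its image in the $S$-torsion module $W/K$ is therefore zero, so $w\in K$ and hence $w\in k$. Thus $\End_D(W)=k$.

The group $G$ acts compatibly on $D$ and $W$. Put
$$B=D*G^+\subset A=D*G,\qquad V=W\oplus B/B\der\subset\widetilde V=W\oplus A/A\der.$$
Then $\widetilde V$ is an $A$-module and $V$ is a finitely generated $B$-module. The ring $A$ is an iterated skew Laurent extension of $D$, so it is a domain with $A^*=D^*G$. The ring $D*G_0^+$ is an image of an iterated skew polynomial extension of $D$ by three commuting automorphisms, and $B$ is a finitely generated left module over it. So $B$ is left Noetherian. Also $zB=Bz$ and $A=\bigcup_jz^{-j}B$.

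(iv) {\em A matrix $x\in M_n(B)$ is injective on $V^n$ iff $x\in\GL_n(A)$}: An invertible matrix is injective on $\widetilde V^n$. Conversely, let $x$ be injective on $V^n$, and let $\Delta$ be the quotient division ring of $D$. Choose $s\in S$ such that $sx\in M_n(K[\der]*G)$. By (ii), applied to $sx$, the matrix $x$ is left invertible over the Noetherian ring $\Delta*G$. Hence it is invertible over that ring.

Right multiplication by $z$ is an automorphism of the module $A/A\der$, and its high powers move any given element into $B/B\der$. So $x$ is injective on $(A/A\der)^n=(A\otimes_DW)^n$. The module $\Delta/D$ is a directed union of modules of finite length with composition factors $W$, and $A_D$ is free. Consequently $x$ is injective on
$$(A\otimes_D(\Delta/D))^n=((\Delta*G)/A)^n.$$
The images in this module of the columns of $x^{-1}$ are killed by $x$. So $x^{-1}\in M_n(A)$.

(v) {\em The ring $R$.} Let $Y=k^2\oplus k$ be the sum of the natural and the trivial representations of $G$. Make $W\otimes_kY$ an $A$-module, with $D$ acting on the first factor and $G$ acting diagonally. Put
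$$v=1\otimes(e_1,1),\qquad A'=\{x\in A\mid xv\in kv\},\qquad B'=B\cap A',\qquad R=T(B',V).$$
A matrix in $M_n(A')\cap\GL_n(A)$ acts bijectively on the finite dimensional space $(kv)^n$. Hence
\begin{equation}\label{inv}
M_n(A')\cap\GL_n(A)=\GL_n(A').
\end{equation}
We have $B'=k+L$, where $L=\ann_B(v)$. The left ideal $L$ contains $\der$ and the annihilator $I$ of $Y$ in $kG^+$. The ideal $I$ has finite codimension in $kG^+$ and contains $q=(z-1)(z-2)$.

(vi) {\em $R$ is left Noetherian}: Let $N$ be a finitely generated $B$-module. By Lemma \ref{L5}, it suffices to show that the $kG^+/I$-module
$$U=\{w\in N\mid\der w=0,\ Iw=0\}$$
is finite dimensional. Since $W=D/D\der$ is simple and $\End_D(W)=k$, the natural map $W\otimes_kU\to N$ is injective. So $DU'\cap U=U'$ for every subspace $U'$ of $U$. If $U'$ is a $kG^+$-submodule, then $DU'$ is a $B$-submodule of $N$. Hence $U$ is a Noetherian module over the finite dimensional algebra $kG^+/I$, as required.

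(vii) {\em The regular elements of $R$ are the products of a unit and a power of $\hat c=(c,0,1)$}: By (\ref{reg}) and (iv), an element $(x,w,\lambda)$ of $M_n(R)$ is regular iff $x\in\GL_n(A)$ and $\lambda\in\GL_n(k)$. Let $n=1$. Then $x=ug$ with $u\in D^*$ and $g\in G^+$. The condition
$$xv=(u\cdot1)\otimes(ge_1,1)\in kv$$
means that $ge_1=e_1$ and $u\cdot1\in k$. So $g=c^j$ by (i), and $u$ is a unit of $B'$ by (\ref{inv}). Finally, $(uc^j,w,\lambda)=(u,w,\lambda)\hat c^{\,j}$.

(viii) {\em Statement (a)}: The element $qa$ lies in $I\subseteq B'$. If $\CC$ were a left Ore set, then by (vii) we would have
$$c^jqa=c^j(z^2-3z+2)a\in B'c\subseteq Bc$$
for some $j\geq0$. Comparing supports in $G$ gives $c^jac^{-1}\in G^+$. But this matrix has the entry $\frac14$, whereas the matrices in $G^+$ have integer entries.

(ix) {\em Statement (b)}: Let $\gz=B'\cap Bz^2$, an ideal of $B'$. Since $z^2c^{-1}=ba$ and $c^{-1}\in A'$, we have $\gz c^{-1}\subseteq B\cap A'=B'$. So $\gz$ kills the module $X=B'/B'c\simeq R/R\hat c$.

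Choose $e\in qk[z]$ with $e\equiv1$ modulo $z^2$. The elements $e$, $ea$, $eb$ lie in $I\subseteq B'$, and
$$1-e\in\gz,\qquad(eb)^4=e^4z^2\in\gz,\qquad(ea)(eb)=e^2c.$$
Thus $eb$ acts nilpotently on $X$, and $c$ acts on $X$ as $(ea)(eb)$. So $\hat c$ has a nonzero kernel on every nonzero subfactor of $X$.

Let $N$ be a torsion-free $R$-module. If $\hat cw=0$ for some $0\neq w\in E(N)$, then $Rw\cap N$ is a nonzero torsion-free subfactor of $X$, which is impossible. By (vii), $E(N)$ is torsion-free.

(x) {\em Statement (c)}: Let $n\geq2$. Over any ring, ${\rm diag}(g,g^{-1})$ is a product of elementary matrices for each unit $g$ (Whitehead's lemma). Hence so is ${\rm diag}(gg'g^{-1}g'^{-1},1)$ for all units $g,g'$. Now $h^2=hah^{-1}a^{-1}$, so $h^{-2}\cdot1_n$ is a product of elementary matrices over $kG$. The algebras $kG^+$ and $kG$ have the same image in $\End_k(Y)$. Replacing the entries of the elementary factors accordingly, we obtain $u\in\GL_n(kG^+)$ that acts on $Y^n$ as $h^{-2}$.

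The matrix $t=z^2u$ acts on $Y^n$ as $z^2h^{-2}=c^2$, and $c$ fixes $(e_1,1)$. So $t\in M_n(B')\cap\GL_n(A)$, and $\hat t=(t,0,1)$ is regular in $M_n(R)$.

Let $\Omega=M_n(T(A',\widetilde V))\supseteq M_n(R)$. By (\ref{inv}) and the proof of (vii), every regular element of $M_n(R)$ is a unit of $\Omega$. Since $t^j=u^jz^{2j}$, every $(x,w,\lambda)\in\Omega$ satisfies
$$\hat t^{\,j}(x,w,\lambda)=(t^jx,t^jw,\lambda)\in M_n(R)$$
for large $j$. So $\Omega=Q(M_n(R))$. It is left Noetherian by (vi). $\Box$

\medskip

{\bf Proof of Theorem \ref{T5}.(2).} Let $k=\mathbb F_2$. The example rests on the fact that a plane over $k$ is the union of its three lines.

(i) {\em The field.} The perfect closure of $k(\xi)$ has a Galois extension with group $(\Z/2\Z)^2$. A Sylow pro-2 subgroup of its absolute Galois group maps onto this group. Let $\Gamma$ be the closed subgroup generated by two elements of the Sylow subgroup that lift a basis. Let $K$ be the fixed field of $\Gamma$ in the algebraic closure $\overline K$. Then $K$ is infinite and perfect. Let $F$ be its Frobenius automorphism and $f=F-1$. By Artin--Schreier theory, $K/fK\simeq\Hom_{\rm cont}(\Gamma,\Z/2\Z)$ has order 4.

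(ii) {\em Every non-unit of the skew Laurent ring $A=K[F^{\pm1}]$ has a nonzero kernel on $K$}: Up to a unit on the left, a nonzero non-unit is a polynomial in $F$ of degree $d\geq1$ with nonzero constant term. Its kernel on $\overline K$ has $2^d$ elements. The pro-2 group $\Gamma$ fixes an even number of them, and it fixes $0$.

(iii) {\em The ring $R$.} The ring $A$ is a Noetherian domain, and $K=A/Af$ is a simple module with endomorphism ring $k$. So $\Hom_A(A/Af,N)$ is finite dimensional for each finitely generated $N$. By Lemma \ref{L5}, $k+Af$ is left Noetherian. So is its conjugate $B'=f(k+Af)f^{-1}=k+fA$ in the quotient division ring of $A$.

Let $V_1,V_2,V_3$ be the subgroups of index 2 in $K$ that contain $fK$. As $fAw=fK$ for all $0\neq w\in K$, they are finitely generated $B'$-modules. Hence $R=T(B',V_1\oplus V_2\oplus V_3)$ is left Noetherian.

(iv) {\em $R=Q(R)$}: Let $(x,w,\lambda)\in R$ be regular. Since $K=V_1\cup V_2\cup V_3$, the element $x$ is injective on $K$. By (ii), $x\in A^*$. As $fA$ contains no units, $x=1+fy$ for some $y\in A$, and $x^{-1}=1-fyx^{-1}\in B'$. So $(x,w,\lambda)\in R^*$.

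(v) {\em $M_2(R)$ has no left quotient ring}: Choose $\alpha,\beta\in K$ that lift a basis of $K/fK$. Since $fK$ is infinite, we can arrange that $\alpha^2+\alpha\beta+\beta^2\neq0$. Put
$$g=\begin{pmatrix}\alpha&\beta\\\beta&\alpha+\beta\end{pmatrix}\in\GL_2(K),\qquad x=fg^{-1}\in M_2(B').$$
The matrix $x$ is regular, being invertible over the quotient division ring of $A$. Its kernel on $K^2$ is $gk^2$. The two coordinates of any nonzero vector of $gk^2$ span $K/fK$. So $x$ is injective on each $V_i^2$, and $(x,0,1)$ is regular in $M_2(R)$ by (\ref{reg}).

Regard $K^2$ as an $M_2(R)$-module through $M_2(R)\to M_2(B')$. If $M_2(R)$ had a left quotient ring, the torsion elements of $K^2$ would form a submodule. It would contain $gk^2$, and hence $M_2(fA)gk^2=(fK)^2$. But $(fK)^2\subseteq V_1^2$ is isomorphic to a nonzero left ideal of $M_2(R)$, so it is torsion-free. This is a contradiction. $\Box$

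\section{Finiteness of $\maxDen_l(R)$ for a Goldie ring $R$}\label{S5}

Here Lemmas \ref{L3} and \ref{L4} replace the use of a Noetherian quotient ring in \cite{B1,B2}. As in \cite{B1}, the counting rests on the following fact \cite[Lemma 4.1]{B1}: if the monoid generated by two left denominator sets does not contain $0$, then it is a left denominator set.

\medskip

{\bf Proof of Theorem \ref{T6}.} Let $\varphi:R\to\Sigma$ be given by Lemma \ref{L3} on the appropriate side. Its kernel is nilpotent, because the left (resp.\ right) singular ideal of a ring with ACC on left (resp.\ right) annihilators is nilpotent \cite[2.3.4]{MR}. Let $V_i$ and $\gp_i$ be as in Lemma \ref{L4}.

(i) $|\Min(R)|\leq d$: The product $\gp_1\cdots\gp_m$ is nilpotent. So every minimal prime is one of the $\gp_i$, and $m\leq d$.

(ii) {\em Each $S\in\maxDen_l(R)$ is disjoint from some minimal prime}: An ideal that is maximal among those disjoint from $S$ is prime, and so contains a minimal prime.

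(iii) {\em Each minimal prime is disjoint from at most one member of $\maxDen_l(R)$}: Suppose that $S,S'\in\maxDen_l(R)$ are disjoint from $\gp_i$. By Lemma \ref{L4}.(2), both act injectively on $V_i\neq0$. So the monoid they generate does not contain $0$, and it is a left denominator set. By maximality, $S=S'$.

Statements (ii) and (iii) give $|\maxDen_l(R)|\leq|\Min(R)|$. $\Box$

{\small
\begin{thebibliography}{99}

\bibitem{B1} V. V. Bavula, Criteria for a ring to have a left Noetherian left quotient ring, {\em J. Pure Appl. Algebra} {\bf 222} (2018), 1548--1564. Numbering as in arXiv:1508.03798.

\bibitem{B2} V. V. Bavula, Criteria for a ring to have a left Noetherian largest left quotient ring, {\em Algebr. Represent. Theory} {\bf 21} (2018), 359--373.

\bibitem{CD} R. Camps and W. Dicks, On semilocal rings, {\em Israel J. Math.} {\bf 81} (1993), 203--211.

\bibitem{CH} F. Ced\'o and D. Herbera, The Ore condition for polynomial and power series rings, {\em Comm. Algebra} {\bf 23} (1995), 5131--5159.

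\bibitem{Co} J. H. Cozzens, Homological properties of the ring of differential polynomials, {\em Bull. Amer. Math. Soc.} {\bf 76} (1970), 75--79.

\bibitem{Fa} C. Faith, Orders in semilocal rings, {\em Bull. Amer. Math. Soc.} {\bf 77} (1971), 960--962.

\bibitem{Gol} A. W. Goldie, Semi-prime rings with maximum condition, {\em Proc. London Math. Soc.} (3) {\bf 10} (1960), 201--220.

\bibitem{J74} A. V. Jategaonkar, Injective modules and localization in noncommutative Noetherian rings, {\em Trans. Amer. Math. Soc.} {\bf 190} (1974), 109--123.

\bibitem{J86} A. V. Jategaonkar, {\em Localization in Noetherian Rings}, Cambridge University Press, 1986.

\bibitem{Lam} T. Y. Lam, {\em Lectures on Modules and Rings}, Springer, 1999.

\bibitem{LM} J. Lambek and G. Michler, The torsion theory at a prime ideal of a right Noetherian ring, {\em J. Algebra} {\bf 25} (1973), 364--389.

\bibitem{MR} J. C. McConnell and J. C. Robson, {\em Noncommutative Noetherian Rings}, revised edition, Amer. Math. Soc., 2001.

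\bibitem{Me} P. Menal, Morita equivalence and quotient rings, {\em Results Math.} {\bf 13} (1988), 137--139.

\bibitem{Ro} J. C. Robson, Idealizers and hereditary Noetherian prime rings, {\em J. Algebra} {\bf 22} (1972), 45--81.

\bibitem{Sm66} L. W. Small, Orders in Artinian rings, {\em J. Algebra} {\bf 4} (1966), 13--41.

\bibitem{Sm69} L. W. Small, The embedding problem for Noetherian rings, {\em Bull. Amer. Math. Soc.} {\bf 75} (1969), 147--148.

\bibitem{SS} L. W. Small and J. T. Stafford, Regularity of zero divisors, {\em Proc. London Math. Soc.} (3) {\bf 44} (1982), 405--419.

\bibitem{St82} J. T. Stafford, Noetherian full quotient rings, {\em Proc. London Math. Soc.} (3) {\bf 44} (1982), 385--404.

\bibitem{St85} J. T. Stafford, On the ideals of a Noetherian ring, {\em Trans. Amer. Math. Soc.} {\bf 289} (1985), 381--392.

\end{thebibliography}
}

\end{document}
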